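\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of typical weak mixing for ITMs]{A Short Proof of Typical Weak Mixing for Bruin-Troubetzkoy and Bruin Interval Translation Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artigiani, Avila, Ferenczi, Hubert and Skripchenko proved that almost every Bruin-Troubetzkoy interval translation mapping of infinite type is weakly mixing, and likewise for Bruin's family on any number of intervals. We give one elementary proof of both results. We show that the integer vectors in Veech's criterion are determined by the past of the induction, up to a single choice from a countable set. As a result, Fatou's lemma replaces the Avila-Forni exclusion argument, and no Lyapunov exponents are needed.
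\end{abstract}

\maketitle

\section{Introduction}

\subsection{ITMs}
An \emph{interval translation mapping} (ITM) cuts an interval $I$ into finitely many pieces and translates each of them inside $I$, possibly with overlaps. These maps go back to Boshernitzan and Kornfeld~\cite{BK}. An ITM $T$ is of \emph{infinite type} if the sets $T^nI$ decrease forever. Bruin and Troubetzkoy~\cite{BT} found a renormalizable family on $3$ intervals containing many such maps, and Bruin~\cite{Br} extended it to $d\ge3$ intervals.

In these families the parameters of infinite type are Lebesgue negligible, but they carry a natural probability measure $\mu$. It was built in~\cite{AHS} for $d=3$ and in~\cite{SC} for all $d$, using Fougeron's theory of simplicial systems~\cite{Fou}. These papers show that $\mu$-almost every map has a unique invariant probability measure, and weak mixing refers to that measure. For $d=3$, Bruin and Radinger~\cite{BR} obtained weak mixing for self-similar and for topologically generic maps, and it was conjectured in~\cite{AHS} to hold almost everywhere.

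\subsection{Main result}
The conjecture was settled, for every $d$, by Artigiani, Avila, Ferenczi, Hubert and Skripchenko~\cite[Theorems~2 and~3]{AAFHS}. We give a new proof of their result.

\begin{theorem}\label{thm:main}
For every $d\ge3$, $\mu$-almost every Bruin ITM of infinite type on $d$ intervals is weakly mixing. In particular, this holds for Bruin-Troubetzkoy ITMs, which are the case $d=3$.
\end{theorem}

The proof in~\cite{AAFHS} establishes positivity of the second Lyapunov exponent and Zariski density. It then invokes a theorem of Hubert and Matheus~\cite[Theorem~A.1]{Sol}, which rests on the probabilistic exclusion argument of Avila and Forni~\cite{AF}. We use neither of these last two results, nor Oseledets' theorem. Apart from textbook facts, our only inputs are the construction of $\mu$ and the unique ergodicity just quoted.

Here is the idea. Let $h_n$ be the vector of tower heights at the $n$-th good time of the induction. By Veech's criterion~\cite{Vee}, an eigenvalue $e^{2\pi\mathrm it}$ yields integer vectors $m_n$ with $th_n-m_n\to0$. The cocycle expands any given plane with high probability, and we would like to apply this to the plane containing $h_n$ and $m_n$. The obstacle is that $m_n$ depends on $t$, and so on the future of the induction. For this reason Avila and Forni have to control a branching tree of candidates for $m_n$.

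We avoid the tree as follows. Approximate the eigenfunction, once and for all, by a function $g$ of finitely many letters of the itinerary. The twisted Birkhoff sum of $g$ along a tower peaks so close to $t$ that the peak determines $m_n$. This sum depends only on $g$ and on the steps of the induction already performed, and countably many $g$ suffice. So the plane is known before the future is drawn, and a first moment estimate finishes the proof.

The closest precedent we know is the work of Arana-Herrera, Chaika and Forni on translation flows~\cite{ACF}, where branching is prevented by a different device, a sequence of partial rigidity times with bounded ratios. Twisted Birkhoff sums are a standard tool in spectral questions, see e.g.~\cite{BS}, and estimating a frequency by their peak is classical in statistics. Two of our lemmas take their idea from~\cite{AAFHS} and are proved here from scratch. Lemma~\ref{lem:area} uses the decay of area from Section~3 of that paper, together with a determinant argument from~\cite{BR}. Lemma~\ref{lem:irred} is a variant of the generation of $\SL(d,\ZZ)$ in its Section~7. Proposition~\ref{prop:planes} is in the spirit of Furstenberg and Kifer~\cite{FK}, and the final summation imitates Katznelson and Weiss~\cite{KW}.

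\subsection{Organization of the paper}
Section~\ref{sec:ITMs} recalls the induction and the measure. Section~\ref{sec:veech} shows that the vectors $m_n$ are determined by the past, and Section~\ref{sec:planes} shows that planes are expanded. The two facts are combined in Section~\ref{sec:end}.

\section{Bruin ITMs}\label{sec:ITMs}

Fix $d\ge3$. Norms are Euclidean, and $e(t)=e^{2\pi\mathrm it}$. The constants in $\lesssim$ and $\asymp$ depend only on $d$ and on the word $\gamma$ fixed in Section~\ref{sec:measure}.

\subsection{The induction}
Cut $I=[0,1)$ into half-open intervals $I_1,\dots,I_d$, from left to right, of lengths $\lambda_1,\dots,\lambda_d>0$. The \emph{Bruin ITM} $T$ translates each of $I_1,\dots,I_{d-1}$ to the right end of $I$, and translates $I_d$ to the left end. The induction of~\cite{AHS,SC} has two cases.

\smallskip
\textbf{Case $D$: $\lambda_1>\lambda_2+\dots+\lambda_d$.} Remove from the left end of $I$ an interval of length $\lambda_2+\dots+\lambda_d$, and put $\lambda'=(\lambda_1-\lambda_2-\dots-\lambda_d,\lambda_2,\dots,\lambda_d)$.

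\smallskip
\textbf{Case $C$: $\lambda_1<\lambda_d$.} Remove $I_1$, and put $\lambda'=(\lambda_2,\dots,\lambda_{d-1},\lambda_1,\lambda_d-\lambda_1)$.

\smallskip
In both cases $T$ maps the removed interval into the remaining one, and the first return map to the latter is the Bruin ITM with lengths $\lambda'$. Until it returns, the $i$-th new interval has itinerary $\chi_D(i)$ or $\chi_C(i)$, where
\begin{align*}
\chi_D&\colon\quad i\mapsto i\quad(i\le d-1),\qquad d\mapsto d1,\\
\chi_C&\colon\quad i\mapsto i+1\quad(i\le d-2),\qquad d-1\mapsto d1,\qquad d\mapsto d.
\end{align*}
For $s\in\{C,D\}$, let $(M_s)_{ij}$ be the number of letters $j$ in $\chi_s(i)$. Thus
\[
M_Dx=(x_1,\dots,x_{d-1},x_d+x_1),\qquad M_Cx=(x_2,\dots,x_{d-1},x_1+x_d,x_d),
\]
and both matrices are in $\GL(d,\ZZ)$. We have $\lambda=Z_s\lambda'$, where $Z_C=M_C^\top$ and $Z_D\ge M_D^\top$ entrywise. The sequence of cases met by $T$ is its \emph{expansion}, and $\mu$ is carried by maps whose expansion is infinite. Every finite word starts the expansion of some map, because $Z_s$ sends any positive vector into Case $s$.

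\subsection{Towers}
For a word $a=s_1\cdots s_n$ in $C$ and $D$, put
\[
\chi_a=\chi_{s_1}\circ\dots\circ\chi_{s_n},\qquad M_a=M_{s_n}\cdots M_{s_1},\qquad h_a=M_a(1,\dots,1).
\]
If $a$ is a prefix of the expansion of $T$, the induction produces an interval $I_a$ with right endpoint $1$, which every orbit enters. It is cut into intervals $I_{a,i}$ of lengths $\lambda_{a,i}$. Points of $I_{a,i}$ return to $I_a$ at time $h_{a,i}$, following the itinerary $\chi_a(i)$. Hence, if $\delta$ is the vector of translations of $T$, that of the induced map is $M_a\delta$.

Let $\nu$ be a $T$-invariant probability measure, and $\nu_{a,i}=\nu(I_{a,i})$. Kac's formula, which does not require invertibility, says that for measurable $\varphi\ge0$
\begin{equation}\label{eq:kac}
\int\varphi\,d\nu=\sum_{i=1}^d\int_{I_{a,i}}\sum_{0\le j<h_{a,i}}\varphi(T^jy)\,d\nu(y).
\end{equation}
In particular $\langle h_a,\nu_a\rangle=1$. Applied to the induced map on $I_a$, the formula also gives $\nu_a=M_s^\top\nu_{as}$, where $s$ is the next letter of the expansion.

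Let $\beta=DC$, so that
\[
\chi_\beta\colon\quad i\mapsto i+1\quad(i\le d-2),\qquad d-1\mapsto d11,\qquad d\mapsto d1.
\]
This substitution is primitive, and we fix $p$ such that $M_\beta^p$ has positive entries. Call a prefix $a$ \emph{balanced} if it ends with $\beta^p$ and is followed by $\beta^p$. Then each of $h_a$, $\lambda_a$, $\nu_a$ is the image of a nonnegative vector under a fixed positive matrix, so its coordinates are comparable to one another. Hence, for balanced $a$ and all $i,j$,
\begin{equation}\label{eq:balance}
h_{a,i}\asymp h_{a,j},\qquad h_{a,i}\lambda_{a,j}\asymp\langle h_a,\lambda_a\rangle,\qquad h_{a,i}\nu_{a,j}\asymp1.
\end{equation}

Suppose that $\beta^p$ occurs infinitely often in the expansion. Each occurrence divides the length of $I_a$ by at least $d$, so every orbit comes arbitrarily close to the right endpoint $1$. If two points $x<y$ had the same itinerary, we would get $T^jy=T^jx+(y-x)>1$ for some $j$. So itineraries separate points, and functions of finitely many letters of the itinerary are dense in $L^1(\nu)$.

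\subsection{The measure}\label{sec:measure}
Fix $\ell\ge1$, and call a word a \emph{loop} if its number of letters $C$ is divisible by $\ell$. These words are the loops of the Rauzy graph, with $\ell=d-1$ if the intervals keep their names during the induction and $\ell=1$ otherwise.

Fix a nonempty loop $\gamma$. A loop $a$ is \emph{admissible} if $a\gamma$ begins with $\gamma$. Let $\Omega$ be the set of infinite words $\omega$ that begin with $a\gamma$ for infinitely many admissible $a$. List these $a$ by increasing length as $a_0,a_1,a_2,\dots$, where $a_0$ is empty. The first return map $R\colon\Omega\to\Omega$ is defined by $\omega=a_1R\omega$. Then $\omega=a_nR^n\omega$, and the level sets of $a_n$ have the form $a\Omega$.

\begin{definition}
An $R$-invariant probability measure $P$ on $\Omega$ is \emph{regular} if $\log\|M_{a_1}\|$ is integrable and there is $K$ such that, for all admissible $a$ and Borel $E\subset\Omega$, we have $P(a\Omega)>0$ and
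\begin{equation}\label{eq:gibbs}
K^{-1}P(E)\le\frac{P(aE)}{P(a\Omega)}\le KP(E).
\end{equation}
\end{definition}

The measure $\mu$ is constructed as follows, see~\cite[Section~4]{Fou}, \cite[Section~2]{AHS} and~\cite{SC}. One takes a loop $\gamma$ whose length matrix is positive. Then $R$ is a full shift on countably many symbols, and one takes the invariant Gibbs measure $P$ for a multiple of the roof function $\rho=-\log|I_{a_1}|$. This function is $P$-integrable, and the suspension of $P$ is the measure of maximal entropy. Finally, $\mu$ is obtained by spreading $P$ along the steps of the induction between two returns. In particular, if $\Omega_0$ has full $P$-measure, then $\mu$-almost every expansion has the form $b\omega$, with $b$ a finite word and $\omega\in\Omega_0$.

This $P$ is regular. Indeed, the Gibbs property makes $P(aw\Omega)$ uniformly comparable to $P(a\Omega)P(w\Omega)$ for admissible $a$ and $w$, which gives~\eqref{eq:gibbs}. Moreover, $\lambda\ge M_{a_1}^\top\lambda_{a_1}$, and the coordinates of $\lambda_{a_1}$ are comparable since $a_1$ is followed by $\gamma$. Hence $\|M_{a_1}\|\lesssim e^\rho$. Since there are countably many words $b$, Theorem~\ref{thm:main} follows from the next statement.

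\begin{theorem}\label{thm:regular}
Let $P$ be regular and let $b$ be a finite word. For $P$-almost every $\omega$, every ergodic invariant probability measure of a Bruin ITM with expansion $b\omega$ is weakly mixing.
\end{theorem}

We may replace $\gamma$ by any loop $\gamma'$ beginning with $\gamma$. Indeed, $P$ conditioned on the corresponding set $\Omega'$ is invariant under the new first return map. It satisfies~\eqref{eq:gibbs} with another constant, and the integrability condition by Kac's formula. Also, $P$ is ergodic, by~\eqref{eq:gibbs} and martingale convergence. So almost every $\omega$ is a finite word followed by a typical point of $\Omega'$. From now on we therefore assume that
\[
\gamma=\gamma_0\beta^{3p+d}\qquad\text{for some word }\gamma_0.
\]

\section{Veech's criterion with predictable integer vectors}\label{sec:veech}

The point of the following statement is that the family $\Phi$ does not depend on $T$.

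\begin{proposition}\label{prop:predict}
There is a countable family $\Phi$ of maps from finite words to $\ZZ^d$ with the following property. Let $T$ be a Bruin ITM whose expansion contains $\gamma$ infinitely often, and let $\nu$ be an ergodic invariant probability measure. If $e(t)$, with $0<t<1$, is an eigenvalue of $(T,\nu)$, then there is $\phi\in\Phi$ such that
\[
th_a-\phi(a)\longrightarrow0
\]
as $a$ runs through the prefixes of the expansion that are followed by $\gamma$.
\end{proposition}

\begin{proof}
For a word $a$, put
\[
a'=a\gamma_0\beta^p,\qquad a''=a'\beta^{p+d},\qquad V=V_0\cdots V_{N-1}=\chi_{a''}(1).
\]
The entries of $M_\beta^{2p}$ are at least $3$, so $N\ge3\sum_ih_{a,i}$. In particular, $N\to\infty$ with the length of $a$.

Consider the countably many functions $g\colon\{1,\dots,d\}^r\to\QQ+\mathrm i\QQ$, with $r\ge1$. Given $g$ and $a$, let $g_j=g(V_j\cdots V_{j+r-1})$ for $0\le j\le N-r$, and $g_j=0$ otherwise. Choose a point $\xi_a\in[0,1]$ maximizing the modulus of
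\[
S(\xi)=\sum_{0\le j<N}g_j\,e(-j\xi),
\]
and let $\phi_g(a)$ be an integer vector nearest to $\xi_ah_a$. The maps $\phi_g$ form our family $\Phi$.

Now let $f$ be an eigenfunction for $e(t)$. By ergodicity we may take $|f|=1$. Let $a$ run through the prefixes followed by $\gamma$, so that $a'$ and $a''$ are balanced.

\smallskip
\emph{Step 1: approximation along $V$.} By~\eqref{eq:balance}, $N\nu(I_{a'',1})\ge c$ for a constant $c>0$. Given $\eps>0$, choose $g$ which, as a function of the first $r$ letters of the itinerary, satisfies $\int|f-g|\,d\nu<c\eps$. By~\eqref{eq:kac}, a set of points $y\in I_{a'',1}$ of positive measure satisfies $\sum_{j<N}|f-g|(T^jy)\le\eps N$. The itinerary of such a $y$ begins with $V$, and we can choose $y$ so that $f(T^jy)=z\,e(jt)$ for all $j$, with $|z|=1$. Hence, for all long enough $a$,
\begin{equation}\label{eq:approx}
\sum_{0\le j<N}|g_j-z\,e(jt)|\le\eps N+r\le2\eps N.
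\end{equation}

\smallskip
\emph{Step 2: Veech's criterion.} For $0\le k\le d-1$, let $U=\chi_{a'\beta^k}(1)$ and let $u_k$ be its length. By~\eqref{eq:balance}, $u_k\asymp N$. The word $\chi_{a'\beta^{k+1}}(d-1)$ ends with $UU$, and it occurs in $V$ because $M_\beta^{p+d-k-1}$ is positive. So $g_{j+u_k}=g_j$ for $u_k-r+1$ consecutive values of $j$, and~\eqref{eq:approx} gives
\[
(u_k-r+1)\,|e(u_kt)-1|\le2\eps N.
\]
As $\eps$ is arbitrary, $e(u_kt)\to1$. Now
\[
(u_0,\dots,u_{d-1})=(h_{a',1},\dots,h_{a',d-1},\,h_{a',d}+2h_{a',1}).
\]
So the coordinates of $h_{a'}$, and hence those of $h_a=M_{\gamma_0\beta^p}^{-1}h_{a'}$, are fixed integer combinations of the $u_k$. We conclude that $\dist(th_a,\ZZ^d)\to0$.

\smallskip
\emph{Step 3: locating $t$.} Fix the function $g$ given by Step~1 for $\eps=1/8$, and let $F(\xi)=\sum_{0\le j<N}e(j(t-\xi))$. By~\eqref{eq:approx}, $|S-zF|\le N/4$ everywhere. Therefore
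\[
|F(\xi_a)|\ge|S(\xi_a)|-N/4\ge|S(t)|-N/4\ge N/2.
\]
Summing the geometric series gives $2|F(\xi)|\dist(t-\xi,\ZZ)\le1$. Since $0<t<1$, it follows that $|t-\xi_a|\le1/N$ for long $a$. So each coordinate of $\xi_ah_a$ is within $1/3$ of the same coordinate of $th_a$. By Step~2, the two vectors eventually have the same nearest integer vector, which is $\phi_g(a)$.
\end{proof}

\section{Expansion of planes}\label{sec:planes}

For $\omega\in\Omega$ write $M_n=M_n(\omega)=M_{a_n}$. Let $B_n$ and $B_a$ be the maps induced by $M_n$ and $M_a$ on $\bigwedge^2\RR^d$. We denote singular values by $\sigma_1\ge\dots\ge\sigma_d$.

\subsection{The second singular value}

\begin{lemma}\label{lem:area}
There is $\theta>0$ such that $\sigma_2(M_n(\omega))\gtrsim e^{2\theta n}$ for all $\omega\in\Omega$ and all $n$.
\end{lemma}

\begin{proof}
Take a Bruin ITM whose expansion begins with $a_n\gamma$, and consider the \emph{area} $\Delta_a=\langle h_a,\lambda_a\rangle$. It is initially $1$, and the formulas of the induction give
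\[
\Delta_{aC}=\Delta_a,\qquad\Delta_{aD}=\Delta_a-h_{a,1}(\lambda_{a,2}+\dots+\lambda_{a,d-1}).
\]
The prefixes $a_j'=a_j\gamma_0\beta^p$, for $0\le j\le n$, are balanced and followed by $D$. By~\eqref{eq:balance}, and since $d\ge3$, the area loses a fixed proportion $c>0$ after each of them. Hence
\[
|h_{a_n}|\,|\lambda_{a_n}|\lesssim|h_{a_n'}|\,|\lambda_{a_n'}|\lesssim\Delta_{a_n'}\le(1-c)^n.
\]
As $M_n$ is nonnegative, $\sigma_1(M_n)\lesssim|h_{a_n}|$. The vector of translations satisfies $\delta_{d-1}-\delta_d=1$, and the induced map moves points by at most the length of $I_{a_n}$. So $\sigma_d(M_n)\le|M_n\delta|/|\delta|\lesssim|\lambda_{a_n}|$. Therefore
\[
1=|\det M_n|\le\sigma_1\sigma_d\,\sigma_2^{d-2}\lesssim(1-c)^n\sigma_2^{d-2}.\qedhere
\]
\end{proof}

\subsection{Irreducibility}

\begin{lemma}\label{lem:irred}
A subspace of $\bigwedge^2\RR^d$ invariant under $B_a$ for all admissible $a$ is either zero or the whole space.
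\end{lemma}

\begin{proof}
Let $H\le\GL(d,\RR)$ be the stabilizer of the subspace. If $w$ is a loop, then $\gamma$ and $\gamma w$ are admissible, so $M_w\in H$. Taking $w=C^jDC^k$ and $w=C^{j+k}$, with $\ell$ dividing $j+k$, we get $M_C^{-j}M_DM_C^j\in H$ for every $j\ge0$. The group $H_0$ generated by these matrices is mapped into itself by $\iota(X)=M_C^{-1}XM_C$.

Write $X_{ij}=\Id+E_{ij}$ for the elementary matrices, so that $M_D=X_{d1}$. We have $\iota(X_{d1})=\Id+E_{d2}-E_{12}$, and conjugating this by $X_{d1}$ gives $X_{12}^{-1}$. Thus $X_{12}\in H_0$. Next, $\iota$ acts by
\begin{gather*}
X_{12}\mapsto X_{23}\mapsto\dots\mapsto X_{d-2,d-1}\mapsto X_{d-1,1}X_{d-1,d}\mapsto X_{12}X_{1d},\\
X_{1d}\mapsto X_{2d}\mapsto\dots\mapsto X_{d-1,d}.
\end{gather*}
So $H_0$ contains $X_{12},X_{23},\dots,X_{d-1,d},X_{d1}$. Since $[X_{ij},X_{jk}]=X_{ik}$ for distinct $i,j,k$, it contains every $X_{ij}$. The condition $\Id+\tau E_{ij}\in H$ is polynomial in $\tau$ and holds for all integers, hence for all reals. Thus $H$ contains $\SL(d,\RR)$, which acts irreducibly on $\bigwedge^2\RR^d$.
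\end{proof}

\subsection{Uniform expansion}
We say that $\omega$ \emph{expands} a plane $\Pi\subset\RR^d$ (a two-dimensional subspace) \emph{at time $n$} if $|M_n(\omega)x|>e^{\theta n}|x|$ for all nonzero $x\in\Pi$. Let $E_L(\Pi)$ be the set of $\omega$ that expand $\Pi$ at none of the times $1,\dots,L$.

\begin{proposition}\label{prop:planes}
We have $\sup_\Pi P(E_L(\Pi))\to0$ as $L\to\infty$.
\end{proposition}

\begin{proof}
Consider the subspace
\[
W(\omega)=\bigl\{\zeta\in\textstyle\bigwedge^2\RR^d:\ |B_n(\omega)\zeta|=o(\|B_n(\omega)\|)\bigr\}.
\]
It is proper, since some vector of a fixed basis satisfies $|B_n\zeta|\gtrsim\|B_n\|$ infinitely often. For admissible $a$, we have $\zeta\in W(a\omega)$ if and only if $B_a\zeta\in W(\omega)$. Let $W_0$ be the set of $\zeta$ that belong to $W(\omega)$ for almost every $\omega$. It is a proper subspace, and by~\eqref{eq:gibbs} it is invariant under every admissible $B_a$. By Lemma~\ref{lem:irred}, $W_0=0$.

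We claim that $P(\zeta\in W(\omega))=0$ for every $\zeta\ne0$. Otherwise, martingale convergence gives admissible words $w_j$ such that this event has conditional probability at least $1-2^{-j}$ on $w_j\Omega$. By~\eqref{eq:gibbs}, the unit vectors $\zeta_j=B_{w_j}\zeta/|B_{w_j}\zeta|$ satisfy $P(\zeta_j\notin W(\omega))\le K2^{-j}$. By the Borel-Cantelli lemma, any limit point of $(\zeta_j)$ is then a unit vector in $W_0$, a contradiction.

Now fix a plane $\Pi$. Any unit vector $x\in\Pi$ extends to an orthonormal basis $x,y$ of $\Pi$, and $\zeta=x\wedge y$ depends only on $\Pi$, up to sign. Since $\|B_n\|=\sigma_1(M_n)\sigma_2(M_n)$, Lemma~\ref{lem:area} gives
\[
|M_nx|\ge\frac{|M_nx\wedge M_ny|}{\sigma_1(M_n)}=\sigma_2(M_n)\frac{|B_n\zeta|}{\|B_n\|}\gtrsim e^{2\theta n}\frac{|B_n\zeta|}{\|B_n\|}.
\]
By the claim, the last fraction almost surely does not tend to $0$, so $\Pi$ is almost surely expanded at some time. Thus $P(E_L(\Pi))$ decreases to $0$ for each $\Pi$. Being expanded is an open condition on $\Pi$, so $\Pi\mapsto P(E_L(\Pi))$ is upper semicontinuous, by Fatou's lemma. The space of planes is compact, and Dini's theorem makes the convergence uniform.
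\end{proof}

\section{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
An ergodic system that is not weakly mixing has an eigenvalue other than $1$. By Proposition~\ref{prop:predict}, it is therefore enough to fix $\phi\in\Phi$ and to show that the following set $\mathcal E$ is null. It consists of those $\omega\in\Omega$ for which there is $t\in(0,1)$ with
\[
x_n:=t\,h_{ba_n}-\phi(ba_n)\longrightarrow0.
\]
Since $t(1,\dots,1)\notin\ZZ^d$ and our matrices are in $\GL(d,\ZZ)$, we have
\begin{equation}\label{eq:congr}
x_n\ne0,\qquad x_{n+j}\equiv M_j(R^n\omega)\,x_n\pmod{\ZZ^d}.
\end{equation}
For each admissible $a$, choose a plane $\Pi(a)$ containing $h_{ba}$ and $\phi(ba)$. Then $x_n\in\Pi(a_n)$, whatever the value of $t$.

Let $\eta>0$. By Proposition~\ref{prop:planes}, there is $L$ with $P(E_L(\Pi))<\eta$ for every plane $\Pi$. Choose $Q\ge1$ with $P(\max_{j\le L}\|M_j\|>Q)<\eta$. Call $n$ \emph{bad} for $\omega$ if
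\[
R^n\omega\in E_L(\Pi(a_n))\qquad\text{or}\qquad\max_{j\le L}\|M_j(R^n\omega)\|>Q.
\]
The plane $\Pi(a_n)$ is constant on each level set of $a_n$. So~\eqref{eq:gibbs} and the invariance of $P$ show that, for every $n$,
\begin{equation}\label{eq:bad}
P(n\text{ is bad})\le(K+1)\eta.
\end{equation}
Let $\psi=\theta+\log\|M_1^{-1}\|$. This function is positive and integrable, because $|\det M_1|=1$ gives $1\le\|M_1^{-1}\|\le\|M_1\|^{d-1}$. Put $Y_n(\omega)=\psi(R^n\omega)$ if $n$ is bad, and $Y_n(\omega)=0$ otherwise.

Let $\omega\in\mathcal E$, and take $n_0$ such that $|x_n|<1/(2Q)$ for all $n\ge n_0$. We claim that for every $n\ge n_0$ there is $j\ge1$ with
\begin{equation}\label{eq:step}
\log|x_{n+j}|\ge\log|x_n|+\theta j-Y_n.
\end{equation}
If $n$ is not bad, take a time $j\le L$ at which $R^n\omega$ expands $\Pi(a_n)$. Both sides of the congruence in~\eqref{eq:congr} have norm less than $1/2$, so they are equal, and~\eqref{eq:step} follows. If $n$ is bad, take $j=1$. The vector $x_n$ is the shortest in its class modulo $\ZZ^d$, so $|x_n|\le|M_1(R^n\omega)^{-1}x_{n+1}|$, which again gives~\eqref{eq:step}.

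Given $N>n_0$, iterate~\eqref{eq:step} from $n_0$ until the first time $N'\ge N$. We obtain
\[
0\ge\log|x_{N'}|\ge\log|x_{n_0}|+\theta(N-n_0)-\sum_{n<N}Y_n.
\]
Thus $\mathcal E$ lies in the Borel set where $\liminf_N\frac1N\sum_{n<N}Y_n\ge\theta$. By Fatou's lemma and~\eqref{eq:bad}, the outer measure of $\mathcal E$ satisfies, for every $A>0$,
\[
\theta\,P^*(\mathcal E)\le\sup_n\int Y_n\,dP\le A(K+1)\eta+\int_{\{\psi>A\}}\psi\,dP.
\]
Letting $\eta\to0$ and then $A\to\infty$ shows that $\mathcal E$ is null. This proves Theorem~\ref{thm:regular}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
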